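\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\qed}{\hfill\rule{4pt}{7pt}\medskip}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\nes}{ne}
\DeclareMathOperator{\al}{al}
\DeclareMathOperator{\wt}{wt}
\newcommand{\M}{\mathcal M}
\newcommand{\PM}{\mathcal P}
\newcommand{\OT}{\mathcal{OT}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}

\begin{document}
\begin{center}
{\Large\bf Homomesy of order three for alignments in matchings
and weights of oscillating tableaux}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
We prove that, for all large $n$, the perfect matchings of $[2n]$ can be
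divided into triples, each containing exactly $\binom n2$ alignments. The
resulting map of order three can be chosen so that, with the classical
involution exchanging crossings and nestings, it generates an action of
$\mathfrak S_3$ under which crossings, nestings and alignments are all
homomesic. This solves a problem of Hopkins and Zhang for all but finitely many
$n$. We also obtain the action of order three that they proposed on oscillating
tableaux, for every shape and all large lengths.

\section{Introduction}

A (perfect) \emph{matching} of $[2n]=\{1,\ldots,2n\}$ is a set of $n$ disjoint
pairs $(i,j)$, $i<j$, called \emph{edges}. We call $i$ the \emph{opener} and
$j$ the \emph{closer} of the edge, and write $\M_{2n}$ for the set of these
matchings. Two edges $(i,j)$ and $(i',j')$ with $i<i'$ make
\begin{itemize}
\item[(i)] a \emph{crossing} when $i'<j<j'$;
\item[(ii)] a \emph{nesting} when $j'<j$;
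\item[(iii)] an \emph{alignment} when $j<i'$.
\end{itemize}
Let $\cro(\alpha)$, $\nes(\alpha)$ and $\al(\alpha)$ count these three kinds of
pairs in $\alpha$. For example, their values on $\{(1,5),(2,3),(4,7),(6,8)\}$
are $2$, $1$ and $3$. Each of the three statistics has average
$\frac13\binom n2$ on $\M_{2n}$.

Read a matching from left to right. On reaching a closer $j$ we find some
number $l_j$ of openers still unmatched, and $j$ is joined to the $\gamma_j$-th
of them. The set of closers determines the $l_j$, and the labels
$\gamma_j\in[l_j]$ are arbitrary. This is the encoding of matchings by labelled
Dyck paths~\cite{Fl}. Replacing every $\gamma_j$ by $l_j+1-\gamma_j$ gives an
involution $\sigma$ which preserves $\al$ and exchanges $\cro$ and $\nes$. It
is due to de M\'edicis and Viennot~\cite{DV}; see Kasraoui and Zeng~\cite{KZ}
for a proof of these properties and an extension to set partitions.

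\begin{defn}[Propp and Roby~\cite{PR}]
A statistic on a finite set is \emph{homomesic} under a group action if it has
the same average on every orbit.
\end{defn}

For $n\geq3$ the statistic $\al$ is not distributed like $\cro$ and $\nes$.
Hopkins and Zhang~\cite{HZ} nevertheless suggested that the three common
averages come from a symmetry. They left open the problem of finding a map
$\tau$ of order three on $\M_{2n}$ under which $\al$ is homomesic, if possible
with $(\sigma\tau)^2=\mathrm{id}$. An inductive approach was explored by
Zhang~\cite{Zh}. We know of no previous result for infinitely many $n$.

Our main result shows that such a map exists.

\begin{thm}\label{thm:main}
For all sufficiently large $n$ there is a permutation $\tau$ of $\M_{2n}$
without fixed points such that $\tau^3=(\sigma\tau)^2=\mathrm{id}$ and, for
every $\alpha\in\M_{2n}$,
\begin{equation}\label{eq:main}
\al(\alpha)+\al(\tau\alpha)+\al(\tau^2\alpha)=\binom n2 .
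\end{equation}
\end{thm}

On a set stable under $\sigma$ the averages of $\cro$ and $\nes$ are equal.
Since $\cro+\nes+\al=\binom n2$, we get

\begin{cor}
For all sufficiently large $n$, the group $\langle\sigma,\tau\rangle$ is
isomorphic to $\mathfrak S_3$, and each of $\cro$, $\nes$, $\al$ has average
$\frac13\binom n2$ on each of its orbits.
\end{cor}

An \emph{oscillating tableau} of shape $\lambda$ and length $L$ is a sequence
of integer partitions $T=(\lambda^0,\ldots,\lambda^L)$ from $\emptyset$ to
$\lambda$ in which each step adds or removes one box. Its \emph{weight} is
$\wt(T)=\sum_i|\lambda^i|$. Let $\OT(\lambda,L)$ be the set of these tableaux.
Hopkins and Zhang computed the average weight on this set, and asked for an
action of order three accounting for it.

\begin{thm}\label{thm:tableaux}
There is an absolute constant $C$ with the following property. If
$|\lambda|=k$ and $n\geq C(k+1)$, then $\OT(\lambda,k+2n)$ has a permutation
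$\tau$ of order three without fixed points such that, for every $T$,
$$
\wt(T)+\wt(\tau T)+\wt(\tau^2T)=\tfrac12(4n^2+3k^2+8kn+2n+3k).
$$
\end{thm}

These results have two limitations. We have not computed the thresholds, so
Theorem~\ref{thm:main} leaves finitely many $n\geq6$ undecided (the cases
$2\leq n\leq5$ are given at the end of the paper), and
Theorem~\ref{thm:tableaux} does not cover $n<C(k+1)$. Moreover our maps depend
on choices and are not given by a local rule.

Both theorems amount to dividing a multiset of integers into triples of equal
sum. The fractional form of this question is known as complete mixability. It
has been solved for monotone distributions; see Wang and Wang~\cite{WW},
Pebody~\cite{Pe} and, for a special case, Norin~\cite{No}. Those results do not
apply here, since the distribution of $\al$ is not monotone and we need a
solution in integers. We use instead a Gaussian coupling near the mean, match
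each remote value with two values half as far away on the other side, and
correct the errors exactly.

In Section~2 we deduce the two theorems from three estimates on the
distribution of $\al$. These estimates are proved in Section~3.

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:tableaux}}

Let $\PM_{n,k}$ be the set of partial matchings of $[2n+k]$ with $n$ edges and
$k$ singletons, so that $|\PM_{n,k}|=\binom{2n+k}{k}(2n-1)!!$. For
$\alpha\in\PM_{n,k}$, let $\al(\alpha)$ be the number of pairs $i<j$ such that
$i$ is a closer and $j$ is not. For $k=0$ this is the number of alignments. Put
$$
D=\binom n2+nk,\qquad f(x)=\#\{\alpha\in\PM_{n,k}:\al(\alpha)=x\},\qquad
p(x)=\frac{f(x)}{|\PM_{n,k}|}.
$$
Let $X$ be a random variable with law $p$. It takes its values in $[0,D]$. Let
$s$ be its standard deviation, and set $u_x=(x-D/3)/s$.

From now on $(n,k)$ runs through an arbitrary sequence with
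$n/(k+1)\to\infty$. It is enough to prove that the conclusions of the theorems
hold eventually along every such sequence (with $k=0$ for
Theorem~\ref{thm:main}).

For integers $x,y\in[0,D]$ define
$$
B_x=\Bigl\{z\in\Z:\ 0\leq z\leq D-x,\ \Bigl|z-\frac{D-x}2\Bigr|\leq s\Bigr\},
\qquad
w(y)=\sum_{x:\,y\in B_x}\frac{2p(x)}{|B_x|}.
$$
Thus $w(y)$ is the mass required at $y$ if every $x$ is completed to a triple
of sum $D$ by two partners spread uniformly over $B_x$. For $s\geq1$, note that
\begin{itemize}
\item if $y\in B_x$, then $|u_y+u_x/2|\leq1$;
\item each $y$ lies in at most $5s$ of the sets $B_x$;
\item $|B_x|\geq s$ when $D-x\geq 2s$.
\end{itemize}
Let $\phi$ denote the standard normal density.

\begin{prop}\label{prop:est}
The mean of $X$ is $D/3$, and $s$ is of exact order $n^{3/2}$. Moreover:
\begin{itemize}
\item[(i)] for each fixed $R$, we have $p(x)\sim\phi(u_x)/s$ uniformly for
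$|u_x|\leq R$;
\item[(ii)] for each $\eta>0$ there is $K$ such that, for large $n$, we have
$w(y)\leq\eta\,p(y)$ whenever $|u_y|\geq K$;
\item[(iii)] for large $n$, we have $p(y)\geq e^{-n}$ whenever
$0\leq y\leq\lceil D/2\rceil$.
\end{itemize}
\end{prop}

By a \emph{triple} we now mean an element $(a,b,c)$ of $\Z^3$ with $a+b+c=D$.
For a finitely supported real function $F$ on triples, put
$$
\partial F=\sum_{(a,b,c)}F(a,b,c)\,(\delta_a+\delta_b+\delta_c),
$$
where $\delta$ denotes a unit mass. We want to solve $\partial F=f$ in
nonnegative integers. Call a function $r$ on $\Z$ \emph{balanced} if
$\sum_x(x-D/3)r(x)=0$. The function $p$ and all functions $\partial F$ are
balanced.

\begin{lem}\label{lem:solve}
Let $r$ and $\chi$ be finitely supported functions on $\Z$, where $r$ is
balanced with sum $0$ and $\chi$ has sum $1$. Put
$\rho(a)=-\sum_{x\leq a}r(x)$ and
$$
E(a,b,D-a-b)=r(a)\chi(b)+\rho(a)\bigl(\chi(b)-\chi(b-1)\bigr).
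$$
Then $\partial E=r$.
\end{lem}

\pf Identify each function with its generating Laurent polynomial. Then
$r(1)=r'(1)=0$ and $\rho(z)=r(z)/(z-1)$, so $\rho(1)=0$. We have
$$
\sum_{a,b}E(a,b,D-a-b)\,z_1^az_2^b=\rho(z_1)\chi(z_2)(z_1-z_2).
$$
Setting $z_2=1$ shows that the first marginal of $E$ is $r$. Setting $z_1=1$,
and then $z_1=z_2$, shows that the second and third marginals vanish.\qed

For $0\leq x\leq D$ let
$T_x=(x,\lfloor (D-x)/2\rfloor,\lceil (D-x)/2\rceil)$. The \emph{reserve}
consists of the triples $T_y$ with $0\leq y\leq\lceil D/2\rceil$, together with
the triples whose entries are all within distance $3$ of $D/3$. We write
$b_0=\lfloor D/3\rfloor$.

\begin{lem}\label{lem:real}
For large $n$ there is a real function $F\geq0$ such that $\partial F=f$ and
$F\geq D^4$ on the reserve.
\end{lem}

\pf Let $H_R$ be the set of triples with $|u_a|,|u_b|,|u_c|\leq R$. By
Proposition~\ref{prop:est}(ii), fix $K\geq3$ such that $w(y)\leq p(y)/2$ for
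$|u_y|\geq K$.

\medskip\noindent{\it Central corrections.} We claim that every balanced $r$
supported on $|u_x|\leq K$ can be written as
\begin{equation}\label{eq:central}
r=\partial E,\qquad E\text{ supported on }H_{K+2},\qquad
\|E\|_\infty\leq C_1\|r\|_\infty/s,
\end{equation}
where $C_1$ depends only on $K$. Let $m=\lfloor s\rfloor$ and
$\chi(b)=\max(m-|b-b_0|,0)/m^2$. Then $\chi$ has sum $1$, its values are at
most $1/m$, and its successive differences are at most $1/m^2$ in absolute
value. Put $F_0(a,b,c)=\chi(a)\chi(b)$. The function $\partial F_0$ has sum
$3$, is at most $3/m$, and is supported on $|u_x|\leq2$.

Let $\nu=\frac13\sum_xr(x)=O(s\|r\|_\infty)$. Then $r-\nu\,\partial F_0$ is
balanced, has sum $0$, and is $O(\|r\|_\infty)$. Apply Lemma~\ref{lem:solve} to
it, noting that $\rho=O(s\|r\|_\infty)$, and add $\nu F_0$ to the result. This
proves~\eqref{eq:central}.

\medskip\noindent{\it The Gaussian part.} Let $\eta>0$ be a small constant, to
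be chosen in terms of $K$ only. Let $\psi$ be the centred normal density of
variance $3/4$. Choose $R>2K+2$ so large that $\int_{|v|>R/2}\psi<\eta/2$ and
$w(y)\leq\eta\,p(y)$ for $|u_y|\geq R/2-1$. Define
$$
G(a,b,c)=\frac{\phi(u_a)\psi(v)}{3s^2},\qquad v=\frac{u_b-u_c}2,
$$
on $H_R$, and $G=0$ elsewhere. Since
$u_a^2/2+2v^2/3=(u_a^2+u_b^2+u_c^2)/3$, the function $G$ is symmetric in
$a,b,c$. Hence, uniformly for $|u_x|\leq R$,
$$
\partial G(x)=\frac{\phi(u_x)}s
\Bigl(\int_{|v|\leq R-|u_x|/2}\psi(v)\,dv+o(1)\Bigr).
$$
Put $r_0=p-\partial G$. By Proposition~\ref{prop:est}(i), for large $n$ we have
$|r_0(x)|\leq\eta\,p(x)$ when $|u_x|\leq R$. For the other $x$ we have
$r_0(x)=p(x)$.

\medskip\noindent{\it The tails.} For $x\in[0,D]$ with $|u_x|>K$, let $A_x$ be
the uniform probability on the triples $(x,y,D-x-y)$, $y\in B_x$. Then
$\partial A_x$ is $\delta_x$ plus $2/|B_x|$ times the indicator of $B_x$. As
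$|u_y|<|u_x|$ for $y\in B_x$, we may define $g$ on $[0,D]$, in decreasing order
of $|u_y|$, by
$$
g(y)=r_0(y)-\sum_{x:\ |u_x|>K,\ y\in B_x}\frac{2g(x)}{|B_x|}.
$$
Induction in the same order gives three bounds.
\begin{itemize}
\item If $|u_y|>R$, then $p(y)/2\leq g(y)\leq p(y)$, because the sum lies
between $0$ and $w(y)\leq p(y)/2$.
\item If $K<|u_y|\leq R$, then $|g(y)|\leq4\eta\,p(y)$. Indeed, terms with
$|u_x|>R$ occur only when $|u_y|\geq R/2-1$, and then contribute at most
$w(y)\leq\eta\,p(y)$. The other terms contribute at most
$4\eta\,w(y)\leq2\eta\,p(y)$.
\item If $|u_y|\leq K$, then $|g(y)|\leq41\eta/s$. Indeed, only terms with
$|u_x|\leq2K+2<R$ occur, so $|g(y)|\leq\eta\,p(y)+4\eta\,w(y)$. In this range
$p\leq1/s$, whence $w(y)\leq10/s$.
\end{itemize}
Let $r_1$ be equal to $g$ on $|u_y|\leq K$ and to $0$ elsewhere. By
construction,
$$
p=\partial\Bigl(G+\sum_{|u_x|>K}g(x)A_x\Bigr)+r_1 .
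$$
So $r_1$ is balanced, and \eqref{eq:central} gives $r_1=\partial E$ with
$\|E\|_\infty\leq41C_1\eta/s^2$. The function
$$
F_1=G+\sum_{|u_x|>K}g(x)A_x+E
$$
satisfies $\partial F_1=p$.

\medskip\noindent{\it Positivity.} The $A_x$ have disjoint supports. If
$K<|u_x|\leq R$, the support of $A_x$ lies in $H_R$, and on it
$$
|g(x)A_x|\leq\frac{8\eta\,\phi(u_x)}{s^2},\qquad
G\geq\frac{\phi(u_x)\psi(1)}{3s^2}.
$$
On $H_{K+2}$, the function $s^2G$ has a positive lower bound depending only on
$K$. So we can choose $\eta$ such that these terms $g(x)A_x$, and also $E$, are
at most $G/3$ in absolute value. Then $F_1\geq G/3$ on $H_R$.

Outside $H_R$ we have $F_1=\sum_{|u_x|>R}g(x)A_x\geq0$. A reserve triple
outside $H_R$ is some $T_y$ with $|u_y|>R$, and
Proposition~\ref{prop:est}(iii) gives
$$
F_1(T_y)=\frac{g(y)}{|B_y|}\geq\frac{e^{-n}}{2(D+1)}.
$$
Since $|\PM_{n,k}|\geq(2n-1)!!$, we may take $F=|\PM_{n,k}|\,F_1$.\qed

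\begin{lem}\label{lem:round}
Let $h$ be an integer-valued function supported on $[0,D]$ whose sum is
divisible by $3$. Suppose that $h=\partial F$, where $F\geq0$ and $F\geq D^4/2$
on the reserve. If $D$ is large enough, then $h=\partial F'$ for some $F'$ with
nonnegative integer values.
\end{lem}

\pf The function $F$ is supported on at most $(D+1)^2$ triples. So the
integer-valued function $e_0=h-\partial\lfloor F\rfloor$ is nonnegative, and
$\|e_0\|_1\leq3(D+1)^2$. Define successively
$$
E_j=\sum_xe_j(x)\,\delta_{T_x},\qquad e_{j+1}=e_j-\partial E_j .
$$
Thus each unit mass at $x$ is replaced by two masses of the opposite sign, at
$\lfloor(D-x)/2\rfloor$ and $\lceil(D-x)/2\rceil$. It follows that
$\|e_j\|_1\leq2^j\|e_0\|_1$, and that $e_j$ is supported within distance
$1+D/2^j$ of $D/3$. For $j\geq1$ it is also supported on
$[0,\lceil D/2\rceil]$.

Let $J=\lceil\log_2D\rceil$. The function $e_J$ is balanced, is supported
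within distance $2$ of $D/3$, and has sum $3\nu$ for some integer $\nu$. Apply
Lemma~\ref{lem:solve} to $e_J-\nu\,\partial\delta_{T_{b_0}}$ with
$\chi=\delta_{b_0}$. We get an integer-valued $E$, supported on triples whose
entries are within distance $3$ of $D/3$. Put
$$
F'=\lfloor F\rfloor+E_0+
\bigl(E_1+\cdots+E_{J-1}+\nu\,\delta_{T_{b_0}}+E\bigr).
$$
Then $\partial F'=h$ and $E_0\geq0$. The sum in parentheses is supported on the
reserve and is $O(D^3)$. Hence $F'\geq0$ for large $D$.\qed

\noindent{\it Proof of Theorem~\ref{thm:main}.} Take $k=0$. A fixed point of
$\sigma$ has all its $l_j$ odd. But every matching other than
$\alpha_*=\{(1,2),(3,4),\ldots\}$ has some $l_j=2$. So $\alpha_*$ is the only
fixed point of $\sigma$. It is also the only matching with $D$ alignments.
Choose a matching $\beta$ with no alignment. Then
\begin{equation}\label{eq:h}
h=\tfrac12(f-\delta_D-2\delta_0)
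\end{equation}
counts, by number of alignments, the two-element orbits of $\sigma$ other than
$\{\beta,\sigma\beta\}$. Its sum $((2n-1)!!-3)/2$ is divisible by $3$.

Take $F$ as in Lemma~\ref{lem:real}. Since $f(D)=1$, the total mass of $F$ on
the rearrangements of $(D,0,0)$ is $1$, and these triples are not in the
reserve. Removing this mass and dividing by $2$, we see that
Lemma~\ref{lem:round} applies to $h$. So the orbits counted by $h$ can be
divided into groups $\{\alpha_i,\sigma\alpha_i\}$, $i=1,2,3$, with
$\al(\alpha_1)+\al(\alpha_2)+\al(\alpha_3)=D$.

Let the cycles of $\tau$ be $(\alpha_*,\beta,\sigma\beta)$ and, for each group,
$$
(\alpha_1,\alpha_2,\alpha_3)\qquad\text{and}\qquad
(\sigma\alpha_3,\sigma\alpha_2,\sigma\alpha_1).
$$
Then \eqref{eq:main} holds and $\sigma\tau\sigma=\tau^{-1}$.\qed

\noindent{\it Proof of Theorem~\ref{thm:tableaux}.} Put $L=2n+k$, and fix the
set $S\subseteq[L]$ of steps at which a box is removed. For $j\in S$, the size
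$l_j$ of the partition before step $j$ depends only on $S$. The up and down
operators of Young's lattice satisfy
$\mathsf D\mathsf U^l\emptyset=l\,\mathsf U^{l-1}\emptyset$; see~\cite{St}.
Hence there are $f^\lambda\prod_{j\in S}l_j$ tableaux with this set $S$, where
$f^\lambda$ is the number of standard tableaux of shape $\lambda$. There are
also $\prod_{j\in S}l_j$ partial matchings $\alpha$ with set of closers $S$.
For such a tableau and such a matching,
$$
\wt(T)=\binom{L+1}2-2\sum_{j\in S}(L+1-j)=\binom{L+1}2-n(n+1)-2\al(\alpha).
$$
So exactly $f^\lambda f(x)$ tableaux have weight $\binom{L+1}2-n(n+1)-2x$.

The sum of $f$ is divisible by $3$. By Lemmas~\ref{lem:real}
and~\ref{lem:round}, the tableaux can therefore be divided into groups of
three, each of total weight $3\binom{L+1}2-3n(n+1)-2D$. This is the value in
the theorem, and we take the groups as the cycles of $\tau$.\qed

\section{Distribution of alignments via random intervals}

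\subsection{Two random models}

Choose $2n+k$ independent uniform points in $[0,1]$. Join the first $2n$ in
consecutive pairs to make $n$ intervals, and leave the other points single.
The relative order of the points defines a uniform element of $\PM_{n,k}$. For
$k=0$ this is the model of random interval graphs~\cite{Sc}. In this model $X$
is a sum of $D$ indicators. For each pair of intervals, one records whether
they are disjoint. For each interval and each single point, one records whether
the point lies to the right of the interval. Each indicator has mean $1/3$, so
$\E X=D/3$.

A second model exhibits many independent summands of $X$. Put
$\ell=\lceil n/2\rceil$ and $m=\lfloor n/20\rfloor$.

\begin{lem}\label{lem:smooth}
One can realize $X$ together with an event $\mathcal A$ of probability
$1-O(e^{-cn})$, for some $c>0$, so that the following holds. Conditionally on
$\mathcal A$, we have $X=X'+V_1+\cdots+V_m$, where the summands are
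independent, $0\leq X'\leq D$, and each $V_i$ is uniform on
$\{0,\ldots,\ell-1\}$.
\end{lem}

\pf Build a partial matching in $n+k$ steps. At step $j\leq n$, insert an
opener in one of the $2j-1$ gaps, and then append its closer at the right end.
At each later step insert a singleton in any gap. Every element of $\PM_{n,k}$
is produced $k!$ times.

The \emph{value} of a step is the number of closers to the left of the opener
or singleton it inserts. Later steps do not change this number, and $X$ is the
sum of the values. At step $j$ there are two kinds of gaps.
\begin{itemize}
\item The gap just after the $v$-th closer, for $0\leq v\leq\min(j-1,n)$, gives
the value $v$. Here $v=0$ means the leftmost gap.
\item The gap just after the opener or singleton of a step $i<j$
\emph{copies} the value of step $i$.
\end{itemize}
Described in this way, the choices at the different steps are independent and
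uniform.

Call step $j$ \emph{free} if $n/2<j\leq n$, it uses a gap of the first kind
with $v<\ell$, and no later step copies it. There are at most $n/2+k$ later
steps, each with at least $n$ choices. So each $j$ in this range is free with
probability at least $\frac14(\frac12-\frac kn)$, and the expected number of
free steps is at least $n/16-o(n)$. Changing one choice changes this number by
at most $3$. By the bounded differences inequality~\cite{Mc}, the event
$\mathcal A$ that at least $m$ steps are free has probability $1-O(e^{-cn})$.

Given the set of free steps and the choices at all other steps, the values of
the free steps are independent and uniform on $\{0,\ldots,\ell-1\}$, and they
affect no other value. Let $V_1,\ldots,V_m$ be the first $m$ of them.\qed

\subsection{Moderate deviations}

We use a bound of F\'eray, M\'eliot and Nikeghbali~\cite[Chapter~9]{FMN}.
Suppose that $N$ random variables of absolute value at most $1$ are indexed by
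the vertices of a graph of maximum degree $\Delta$, and that any two disjoint
sets of them with no edge in between are independent. Then the $r$-th cumulant
$\kappa_r$ of their sum satisfies
\begin{equation}\label{eq:cumulant}
|\kappa_r|\leq2^{r-1}r^{r-2}N(\Delta+1)^{r-1}.
\end{equation}
We combine it with Cram\'er's method of exponential tilting.

\begin{lem}\label{lem:moderate}
The standard deviation $s$ is of exact order $n^{3/2}$, and
Proposition~\ref{prop:est}(i) holds. Moreover there is $\varepsilon\in(0,1/10)$
such that, for large $n$ and $|x-D/3|\leq\varepsilon n^2$,
\begin{equation}\label{eq:moderate}
\tfrac13e^{-u_x^2}\leq s\,p(x)\leq e^{-u_x^2/3}.
\end{equation}
\end{lem}

\pf Join two of the $D$ indicators when they involve a common interval or a
common single point. Then $\Delta+1\leq4n$ for large $n$. By
\eqref{eq:cumulant} we have $s^2=O(n^3)$, while Lemma~\ref{lem:smooth} gives
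$s^2\geq\Pr(\mathcal A)\,m(\ell^2-1)/12$. This proves the first assertion.

Put $Y=X-D/3$ and $\Lambda(\zeta)=\log\E e^{\zeta Y}$. By \eqref{eq:cumulant},
the function $\Lambda$ is analytic on $|\zeta|\leq1/(50n)$, where
$\Lambda'''=O(n^4)$. Hence there is a constant $c_1>0$ such that
\begin{equation}\label{eq:second}
|\Lambda''(\zeta)-s^2|\leq s^2/10\qquad\text{for }|\zeta|\leq2c_1/n.
\end{equation}
Let $d=x-D/3$, with $|d|\leq\varepsilon n^2$. If $\varepsilon$ is small, there
is a real $\theta$ such that $\Lambda'(\theta)=d$ and
$|\theta|\leq|d|/(0.9s^2)\leq c_1/n$. In particular $\theta=O(\varepsilon/n)$.
Fourier inversion gives
$$
p(x)=\frac{e^{\Lambda(\theta)-\theta d}}{2\pi}\int_{-\pi}^{\pi}\Phi(t)\,dt,
\qquad
\Phi(t)=e^{-itd-\Lambda(\theta)}\,\E e^{(\theta+it)Y}.
$$

For $|t|\leq c_1/n$, Taylor's formula gives
$$
\Phi(t)=\exp\bigl(-\Lambda''(\theta)t^2/2+O(n^4|t|^3)\bigr),
\qquad |\Phi(t)|\leq e^{-0.45s^2t^2}.
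$$
Since $n^4/s^3\to0$, the integral over this range is
$(1+o(1))\sqrt{2\pi/\Lambda''(\theta)}$, uniformly in $x$.

For $c_1/n\leq|t|\leq\pi$ we have
$$
|\E e^{itV_1}|=\Bigl|\frac{\sin(\ell t/2)}{\ell\sin(t/2)}\Bigr|\leq1-2c_2,
$$
where $c_2>0$ depends only on $c_1$. Replacing $it$ by $\theta+it$ changes the
expectation by at most $e^{|\theta|\ell}-1$, which is at most $c_2$ for small
$\varepsilon$. Also $\Lambda(\theta)\geq0$ by Jensen's inequality. So
Lemma~\ref{lem:smooth} yields
$$
|\Phi(t)|\leq e^{|\theta|D}\bigl((1-c_2)^m+O(e^{-cn})\bigr).
$$
As $|\theta|D=O(\varepsilon n)$, this is exponentially small in $n$ when
$\varepsilon$ is small enough. Therefore, uniformly in $x$,
$$
p(x)=(1+o(1))\,\frac{e^{\Lambda(\theta)-\theta d}}{\sqrt{2\pi\Lambda''(\theta)}}.
$$
As a function of $d$, the quantity $\theta d-\Lambda(\theta)$ vanishes at $0$
together with its derivative, and its second derivative is
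$1/\Lambda''(\theta)$. By \eqref{eq:second} it lies between $u_x^2/2.2$ and
$u_x^2/1.8$, and \eqref{eq:moderate} follows. When $u_x$ is bounded,
$\Lambda''=(1+o(1))s^2$ between $0$ and $\theta$. This gives
Proposition~\ref{prop:est}(i).\qed

\subsection{Large deviations}

In the next two lemmas $t\in[-1/2,1]$ is fixed, and $x$, $y$ are integers in
$[0,D]$ depending on $n$.

\begin{lem}\label{lem:upper}
If $x/D\to(1+2t)/3$, then $p(x)\leq\exp(-\frac79t^2n+o(n))$.
\end{lem}

\pf Let $Z_1,\ldots,Z_n$ be the lengths of the random intervals. They are
independent, with density $2(1-z)$ on $[0,1]$. We first bound their Laplace
transform by an urn argument, as in~\cite{El}. This density is that of the
limiting proportion of red balls in a P\'olya urn started with one red and two
blue balls. The proportion is a martingale. When the urn grows to $j\geq4$
balls, the two possible new proportions differ by $1/j$. Since
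$\sum_{j\geq4}j^{-2}<2/7$, Hoeffding's lemma~\cite{Ho} gives
$\E e^{\theta(Z_1-1/3)}\leq e^{\theta^2/28}$ for all real $\theta$.
Consequently, for $a\geq0$,
\begin{equation}\label{eq:chernoff}
\Pr\Bigl(\Bigl|\frac1n\sum_iZ_i-\frac13\Bigr|\geq a\Bigr)\leq2e^{-7a^2n}.
\end{equation}

Let $\alpha\in\M_{2n}$ be the matching formed by the intervals. From
$\sum_{(i,j)\in\alpha}(2n-j)=\al(\alpha)+\binom n2$ and
$\sum_{(i,j)\in\alpha}(i+j)=n(2n+1)$ we get
$$
\sum_{(i,j)\in\alpha}(j-i)=n^2-2\al(\alpha).
$$
The event $X=x$ implies the event $\mathcal B$ that $|\al(\alpha)-x|\leq nk$.
The sorted endpoints $U_1<\cdots<U_{2n}$ of the intervals are independent of
$\alpha$, and with probability at least $1/2$ they satisfy
$\max_j|U_j-j/(2n)|=o(1)$. When this holds together with $\mathcal B$, we have
$$
\frac1n\sum_iZ_i=\frac{n^2-2\al(\alpha)}{2n^2}+o(1)=\frac{1-t}3+o(1).
$$
Thus \eqref{eq:chernoff}, with $a=|t|/3-o(1)$, bounds $\Pr(\mathcal B)/2$ as
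required.\qed

\begin{lem}\label{lem:lower}
If $y/D\to(1-t)/3$, then $p(y)\geq\exp(-(\log2)\,t^2n-o(n))$.
\end{lem}

\pf Placing $k$ singletons to the left of a perfect matching does not change
$\al$, and $\binom{2n+k}k=e^{o(n)}$. So we may assume that $k=0$.

We first show that, for all integers $y,r\geq0$,
\begin{equation}\label{eq:shift}
f(y+r)\leq(r+1)\,e^{3\sqrt r}f(y).
\end{equation}
Describe the Dyck path of a matching by the sequence
$\mu_1\leq\cdots\leq\mu_n$, where $\mu_j$ is the number of closers before the
$j$-th opener. The possible sequences are the weakly increasing ones with
$0\leq\mu_j\leq j-1$. Each belongs to $\prod_j(j-\mu_j)$ matchings, all having
$\sum_j\mu_j$ alignments.

Given such a sequence of sum $y+r$, decrease its first nonzero entry by one,
and do this $r$ times. The result is a possible sequence of sum $y$, and the
product has not decreased. The original sequence is determined by the result
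and by the entries that were reduced to zero. These entries form a partition of
an integer $i\leq r$, and $i$ has at most $e^{3\sqrt i}$ partitions. This
proves~\eqref{eq:shift}.

Now fix $t'\in(-1,t)$ and change the law of the intervals. Keep them
independent, but give the pair of endpoints of each one the density $1+t'$ when
they lie on opposite sides of $1/2$, and $1-t'$ otherwise. An interval then
contains $1/2$ with probability $q=(1+t')/2$. Two intervals are disjoint with
probability $0$, $1/3$ or $2/3$ according as both, one or neither of them
contains $1/2$. So they are disjoint with probability
$$
\tfrac13\cdot2q(1-q)+\tfrac23(1-q)^2=\frac{1-t'}3 .
$$
Under the new law the variance of $X$ is $O(n^3)$. Hence
$y\leq X\leq y+(t-t')n^2$ with probability tending to $1$. By the law of large
numbers, the likelihood ratio of the new law to the old one is
$e^{nH(t')+o(n)}$ with new probability tending to $1$, where
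$$
H(z)=\frac{1+z}2\log(1+z)+\frac{1-z}2\log(1-z)
=\sum_{i\geq1}\frac{z^{2i}}{2i(2i-1)}\leq(\log2)\,z^2 .
$$
It follows that $p(y+r)\geq e^{-nH(t')-o(n)}$ for some
$0\leq r\leq(t-t')n^2$. By \eqref{eq:shift},
$$
p(y)\geq\exp\bigl(-nH(t')-3n\sqrt{t-t'}-o(n)\bigr).
$$
Letting $t'$ tend to $t$ finishes the proof.\qed

\noindent{\it Proof of Proposition~\ref{prop:est}.} Only (ii) and (iii) remain.
Lemmas~\ref{lem:upper} and~\ref{lem:lower} apply along any subsequence on which
$x/D$ and $y/D$ converge. Since $\log2<1$, a sequence of counterexamples to
(iii) would contradict Lemma~\ref{lem:lower}.

For (ii), take $\varepsilon$ from Lemma~\ref{lem:moderate}. Suppose first that
$|y-D/3|\geq\varepsilon n^2/3$ and $y\in B_x$. Then $x+2y=D+O(s)$. So every
limit point of $(x/D,y/D)$ has the form $((1+2t)/3,(1-t)/3)$, with
$t\in[-1/2,1]$ and $|t|\geq\varepsilon$. As $7/9>\log2$, the two lemmas give a
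constant $c_3>0$ such that $p(x)\leq e^{-c_3n}p(y)$ for all these pairs, once
$n$ is large. Hence
$$
w(y)\leq2(D+1)e^{-c_3n}p(y)\leq\eta\,p(y).
$$

Suppose next that $|y-D/3|<\varepsilon n^2/3$ and $|u_y|\geq1$. If $y\in B_x$,
then $|B_x|\geq s$ and $|u_x|\geq2|u_y|-2$, and \eqref{eq:moderate} applies to
both $x$ and $y$. Summing over at most $5s$ values of $x$, we obtain
$$
\frac{w(y)}{p(y)}\leq30\exp\Bigl(u_y^2-\frac43(|u_y|-1)^2\Bigr).
$$
This is at most $\eta$ as soon as $|u_y|$ exceeds a constant depending only on
$\eta$.\qed

Finally we treat the first values of $n$, with $k=0$. The following list gives
$f(0),\ldots,f(D)$ and, for $n\geq3$, a nonnegative integer solution of
$\partial F=h$, where $h$ is defined by~\eqref{eq:h}. For $n=2$ we have $h=0$.
$$
\begin{array}{ll}
n=2: & f=(2,1);\\[3pt]
n=3: & f=(6,4,4,1),\qquad F=2(0,1,2);\\[3pt]
n=4: & f=(24,18,24,20,12,6,1),\\
     & F=3(0,1,5)+6(0,2,4)+2(0,3,3)+6(1,2,3);\\[3pt]
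n=5: & f=(120,96,144,150,156,108,88,50,24,8,1),\\
     & F=4(0,1,9)+12(0,2,8)+42(0,4,6)+(0,5,5)+25(1,2,7)\\
     & \qquad{}+2(1,3,6)+17(1,4,5)+35(2,3,5)+19(3,3,4).
\end{array}
$$
The construction of Section~2 then shows that the conclusion of
Theorem~\ref{thm:main} also holds for $2\leq n\leq5$.

\end{document}
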